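# Counterion-mediated attractions between like-charged fluid membranes at arbitrary coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The crossover from long-ranged to exponentially decaying attractions between like-charged membranes has been described by approximations suited to a fluid or to a crystal of counterions. We derive bounds on the exact free energy that assume neither. At every temperature and separation, a stack of membranes is bound at least as strongly as a stack of perfect conductors whose gaps are widened by a microscopic length. The exponential attraction therefore never takes over at all distances. At large coupling $\Gamma$ it dominates up to a separation proportional to $\ln\Gamma$, whose coefficient we determine. For membranes with symmetric mobile charges of both signs, we obtain the exact large-distance pressure at every temperature and show that it is never pairwise additive.

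---

Condensed counterions can make like-charged membranes adhere, and two mechanisms have been invoked to explain this. Long-wavelength (LW) charge fluctuations give two plates a distance $h$ apart the free energy $-\zeta(3)k_BT/16\pi h^2$ per unit area [1]. Short-wavelength (SW) correlations, as in two staggered ionic crystals, give an attraction that decays exponentially [2]. Ha [3] connected the two by adding an ionic form factor to Debye-Hückel (DH) theory. In his phase diagram the crossover distance diverges at a finite temperature. Below it the SW attraction dominates at all distances, and pairwise additivity is recovered. Lau et al. [4], by contrast, found the full LW term in a pair of harmonic crystals, and strong-coupling expansions have since refined the SW term [5]. The LW amplitude has also been derived for systems assumed to be conductors [6], and by Buenzli and Martin [7] for fluid slabs with integrable clustering. All of these treatments rest on an expansion or on an assumed phase. Screening has been proved at weak coupling [8], but we know of no result for the attraction that covers all couplings.

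In this Letter, we prove three such results, Eqs. (3), (13) and (15). The first gives an attraction with the full LW amplitude at every temperature, whether the counterions are fluid, hexatic or solid. The second controls the SW attraction and, together with the first, locates the crossover. The third gives the exact asymptotic pressure in a stack whose surface charges are mobile too.

We consider $N$ parallel plates with gaps $h_1,\dots,h_{N-1}$, and write $h=\min_j h_j$. Each plate carries point counterions of valency $Z$ and density $n$, confined to its plane, on a uniform neutralizing background. Energies are in units of $k_BT$. With $\ell_B$ the Bjerrum length, we set
$$\ell=Z^2\ell_B,\qquad a=n^{-1/2},\qquad \Gamma=\ell/a,\qquad \lambda=(2\pi\ell n)^{-1},$$
so that $\lambda$ is the Gouy-Chapman length. We use a periodic rhombic cell of area $A$, commensurate with the triangular lattice of density $n$. Ions on plates $i$ and $j$, a distance $h_{ij}$ apart, interact through
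$$U_{ij}(\mathbf r)=\frac1A\sum_{\mathbf k\ne0}V_{ij}(k)e^{i\mathbf k\cdot\mathbf r},\qquad V_{ij}=\frac{2\pi\ell}{k}E_{ij},\qquad E_{ij}=e^{-kh_{ij}}.\tag1$$
The matrix $E$ is positive definite. Let $U=U_{ii}$, let $\rho_j$ be the microscopic ion density on plate $j$ minus $n$, and write $(\phi,\chi)=\int\phi\chi$. The interaction free energy per unit area, $f_N$, is given by
$$e^{-Af_N}=\Big\langle\exp\Big[-\sum_{i<j}(\rho_i,U_{ij}\rho_j)\Big]\Big\rangle,\tag2$$
where the average is over independent isolated plates. We always take $A\to\infty$ first, and our bounds hold for every limit point. The letter $C$ stands for positive numerical constants, which may differ from place to place.

Our first result is that, for equal gaps and for all $N$, $h$, $n$ and $T>0$,
$$f_N\le-\frac{\zeta(3)}{16\pi}\,\frac{N-1}{(h+\Lambda)^2},\qquad \Lambda=C(a+\lambda).\tag3$$
To prove it, we show that a real plate responds to any potential at least as strongly as a suitably truncated DH plate. We deform the equilibrium state smoothly, in the spirit of Mermin's argument and of the transport and commutator methods for a single Coulomb or Riesz gas [9].

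The only information we need about an isolated plate is an energy bound. Let $g$ be its periodic pair distribution and $S(\mathbf k)=\langle|\hat\rho(\mathbf k)|^2\rangle/A$. Then $n^2(g-1)$ has Fourier coefficients $S-n$, with $S(0)=0$. Split $u=\ell/r$ into $u_l=\ell/\sqrt{r^2+a^2}$ and $u_s=u-u_l$. These satisfy
$$\hat u_l=\frac{2\pi\ell e^{-ka}}{k},\qquad u_s\ge\frac{\ell a^2}{2r(r+a)^2},\qquad \int u_s=2\pi\ell a .$$
The mean energy decreases with the coupling and vanishes for independent ions, so it is nonpositive. Hence
$$\frac1A\sum_{\mathbf k\neq0}(S-n)\hat u_l+n^2\int_{\mathbb R^2}(g-1)u_s\le0 .$$
Since $2nu_l(0)+2n^2\int u_s=(2+4\pi)\Gamma n$, for large $A$ we obtain
$$\frac1A\sum_{\mathbf k\ne0}(S+n)\hat u_l+n^2\int_{\mathbb R^2}(g+1)u_s\le15\,\Gamma n.\tag4$$

Now take a real density wave $\nu=np$ with wavevectors in a band $B=\{k_0\le k\le\kappa\}$, to be chosen later. Let $\xi=-\nabla\nabla^{-2}p$. Let $\mathcal K$ be the set of such waves for which $\kappa|\xi|$, $|\nabla\xi|$ and $|\nabla p|/\kappa$ are at most $1/10$ everywhere. This set is compact, convex and symmetric.

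The velocity field $\xi_t=\xi/(1+tp)$ solves the continuity equation for the density $n(1+tp)$. Its flow from $t=0$ to $t=1$, written $\mathbf x\mapsto\mathbf x+\psi(\mathbf x)$, therefore carries $n$ into $n+\nu$ (Moser's construction). On $\mathcal K$ we have $|\nabla\xi_t|\le2(|\nabla\xi|+|\nabla p|/\kappa)\le2/5$. Integrating along the flow and using Parseval's identity gives
$$|\nabla\psi|\le e^{2/5}-1<\tfrac12,\qquad \varepsilon\equiv\int|\nabla\psi|^2\le C\,(p,p).$$

We apply this map to every ion. The equilibrium state is translation invariant, so the relative entropy of the deformed state with respect to it is exactly
$$\mathcal D=\tfrac12(\nu,U\nu)+n\int(1+p)\ln(1+p)+\frac{n^2}2\int_{\mathbb R^2}(g-1)\Delta,\tag5$$
where
$$\Delta(\mathbf r)=\int_A\big[u(\mathbf r+\delta)-u(\mathbf r)\big]d^2x,\qquad \delta=\psi(\mathbf x+\mathbf r)-\psi(\mathbf x).$$
The second term in Eq. (5) comes from the Jacobian and is at most $n(p,p)$. In the third we have unfolded the periodic images. This is legitimate because $\int\delta\,d^2x=0$ and $\psi$ is bounded, so that $\Delta=O(r^{-3})$.

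To estimate $\Delta$, let $J=1+\nabla\psi$ be the Jacobian matrix. Differentiating once, shifting $\mathbf x\to\mathbf x-\mathbf r$, and differentiating again gives
$$\nabla\Delta=\int_A\big[J(\mathbf x+\mathbf r)^T\nabla u(\mathbf r+\delta)-\nabla u(\mathbf r)\big]d^2x,$$
$$\nabla\nabla\Delta=\int_A\big[J(\mathbf x+\mathbf r)^T\,\nabla\nabla u(\mathbf r+\delta)\,J(\mathbf x)-\nabla\nabla u(\mathbf r)\big]d^2x .$$
In $\Delta$ and in both derivatives, the terms linear in $\psi$ integrate to zero. We also have $|\delta|\le r/2$ and $\int|\delta|^2d^2x\le\varepsilon r^2$. Taylor's formula and the Schwarz inequality then yield
$$|\nabla^m\Delta(\mathbf r)|\le C\varepsilon\ell\,r^{-1-m},\qquad m=0,1,2.\tag6$$

Cutting $\Delta$ smoothly at $r\sim1/k$ and integrating the outer part by parts twice gives $|\hat\Delta(\mathbf k)|\le C\varepsilon\ell/k$. Let $\Delta_l$ be $\Delta$ convolved with a normalized Gaussian of width $a$. By Eq. (6), $|\Delta-\Delta_l|$ is at most $C\varepsilon\ell/r$ for $r<a$, and at most $C\varepsilon\ell a^2/r^3$ for $r>a$. Thus
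$$|\hat\Delta_l|\le C\varepsilon\,\hat u_l,\qquad|\Delta-\Delta_l|\le C\varepsilon\,u_s .$$
In the last term of Eq. (5), we evaluate the part $\Delta_l$ in Fourier space and the rest in real space. The $\mathbf k=0$ contribution is $-(\nu,U\nu)/2nA\le0$ and may be dropped. By Eq. (4), what remains is at most $C\varepsilon\Gamma n$. Since $(1+\Gamma)/n=\ell(2\pi\lambda+a)$, we conclude that
$$\mathcal D\le I(\nu)\equiv\tfrac12\big(\nu,(U+2\pi\ell b)\nu\big),\qquad b=C(a+\lambda)\ge a+\lambda .\tag7$$
This is the DH functional with $\lambda$ replaced by $b$. For any smooth potential $\phi$, the Gibbs variational principle now gives
$$\ln\langle e^{(\phi,\rho)}\rangle\ge\max_{\nu\in\mathcal K}\big[(\phi,\nu)-I(\nu)\big].\tag8$$

Let $\gamma\propto e^{-I}$ be the Gaussian probability measure on the band. Let $\nu_*$ be the maximizer in Eq. (8), and put $\phi_*=(U+2\pi\ell b)\nu_*$. Maximality implies $(\phi-\phi_*,\nu-\nu_*)\le0$ for all $\nu\in\mathcal K$. Completing the square, we find
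$$\int_{\mathcal K}e^{(\phi,\nu)}d\gamma\le e^{(\phi,\nu_*)-I(\nu_*)}\,\gamma(\mathcal K-\nu_*).$$
A translation cannot increase the centered Gaussian measure of a symmetric convex set [10], and $\gamma(\mathcal K)\le1$. Therefore
$$\langle e^{(\phi,\rho)}\rangle\ge\int_{\mathcal K}e^{(\phi,\nu)}d\gamma\qquad\text{for every }\phi.\tag9$$

The exponent in Eq. (2) is linear in each $\rho_j$. We can thus apply Eq. (9) to the plates one after another, holding the others fixed. The result is
$$f_N\le\frac1{2A}\sum_{\mathbf k\in B}\ln\det Q(k)-\frac1A\ln\gamma_c(\mathcal K^N),\qquad Q=\frac{E+kb}{1+kb},\tag{10}$$
where $\gamma_c$ is the Gaussian measure of the coupled plates, with inverse covariance $V+2\pi\ell b$.

The matrix $Q$ is a covariance matrix with unit diagonal. Its determinant is a product of successive conditional variances, and each of these can only grow if we condition on the preceding plate alone. Since $1+kb\le e^{kb}$,
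$$\det Q\le\prod_j\big(1-Q_{j,j+1}^2\big)\le\prod_j\big(1-e^{-2kd_j}\big),\qquad d_j=h_j+Mb,$$
for any $M\ge1$. Put $d=\min_jd_j$ and $s=b/d\le1/M$, and choose
$$k_0=s/d,\qquad \kappa=1/(d\sqrt s).$$
Over all wavevectors,
$$\frac12\int\frac{d^2k}{(2\pi)^2}\ln(1-e^{-2kd_j})=-\frac{\zeta(3)}{16\pi d_j^2}.$$
Restricting this integral to $B$ costs at most $Cd^{-2}[s^2\ln(1/s)+e^{-1/\sqrt s}]$ per gap.

It remains to show that the constraint $\mathcal K$ is rarely violated. Because $V$ is positive, the spectral density of $p_j$ under $\gamma_c$ is at most $1/(2\pi\ell bn^2)=\lambda a^2/b\le b^2$. Let $F$ be any of the fields $\kappa\xi$, $\nabla\xi$, $\nabla p/\kappa$. Both $F$ and $\nabla F/\kappa$ are obtained from $p$ by Fourier multipliers bounded by $\kappa/k$. Their variances are therefore at most
$$\frac{b^2\kappa^2}{A}\sum_{\mathbf k\in B}k^{-2}\le s\ln(1/s).$$
Divide each plate into at most $CA\kappa^2$ rhombi of side about $1/\kappa$. By Sobolev's inequality, $\sup|F|^6$ on a rhombus is at most $C$ times the average of $|F|^6+|\nabla F/\kappa|^6$ over it. A given rhombus thus violates the constraints with probability at most $Cs^3\ln^3(1/s)$, which is below $1/2$ for large $M$. The Gaussian correlation inequality [11] states that an intersection of closed symmetric convex sets has a centered Gaussian measure at least equal to the product of their measures. It gives
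$$-\frac1A\ln\gamma_c(\mathcal K^N)\le CN\kappa^2s^3\ln^3(1/s).\tag{11}$$
Collecting terms, we arrive at
$$f_N\le-\frac{\zeta(3)}{16\pi}\sum_j\frac1{d_j^2}+\frac{CN}{d^2}\,s^2\ln^3\frac1s.\tag{12}$$
For equal gaps, replacing $d$ by $d+b$ raises the first term by at least $(N-1)\zeta(3)s/16\pi d^2$. This exceeds the error term once $M$ is a large enough numerical constant, and Eq. (3) follows with $\Lambda=(M+1)b$. For unequal gaps, Eq. (12) gives $f_N\le-(\zeta(3)/16\pi)\sum_jh_j^{-2}+CN\Lambda/h^3$.

We turn to the SW attraction between two plates. Let $\mathbf G$ run over the nonzero reciprocal vectors of the triangular lattice, the shortest having length $G_0=2\pi(2n/\sqrt3)^{1/2}$. Define
$$w(h)=2\pi\ell n^2\sum_{\mathbf G}\frac{e^{-Gh}}{G}.$$
For $h\ge a$, $w$ lies between two constant multiples of $\Gamma ne^{-G_0h}$. Our second result is that, for $h\ge a$ and $\Gamma\ge2$,
$$-w(h)-Cn\ln\Gamma\;\le\; f_2\;\le\;-0.49\,w(h)+Cn\ln\Gamma.\tag{13}$$

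Here we use the recently announced universal optimality of the triangular lattice [12]. The case we need says that, among periodic planar configurations of given density, this lattice minimizes the energy per particle for each potential $e^{-tr^2}$ with $t>0$. Following Ref. [13], we write
$$U_{ij}=\ell\int_0^\infty\Theta_t\,e^{-th_{ij}^2}\frac{dt}{\sqrt{\pi t}},$$
where $\Theta_t$ is the periodized Gaussian minus its mean. With $W=U_{12}$, both $U$ and $U-W$ are positive mixtures of the $\Theta_t$. The lattice thus minimizes the pair energy for each of them. Let $\mathcal E$ be the minimum for $U$.

The energy of the two plates can be rearranged as
$$\sum_{j=1,2}\ \sum_{\alpha<\beta\,\in\, j}(U-W)(\mathbf x_\alpha-\mathbf x_\beta)+\tfrac12\big(\rho_1+\rho_2,W(\rho_1+\rho_2)\big)-nAW(0).$$
The middle term is nonnegative, and the first is smallest when both plates are lattices. With $\rho_0$ the lattice density minus $n$, every configuration therefore has energy at least
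$$2\mathcal E-(\rho_0,W\rho_0)=2\mathcal E-Aw.$$

Conversely, place the second lattice over the triangle centers of the first. The phase of $\mathbf G$ then has cosine $-1/2$, except on a sublattice dilated by $\sqrt3$, where the cosine is $1$. The energy between the plates, per unit area, is at most
$$-\tfrac12w+\tfrac{\sqrt3}2e^{-(\sqrt3-1)G_0h}\,w\le-0.49\,w\qquad(h\ge a).$$

To pass to finite temperature, measure free energies from that of the ideal gas. Each is then at least the corresponding minimum energy. For an upper bound, distribute the ions independently and uniformly over disks of radius $a/(4\sqrt\Gamma)$ about their lattice sites, and symmetrize over labels. The entropy cost is at most $\ln(16e\Gamma/\pi)$ per ion. The mean energy has no term linear in the displacements. Its second-order remainder is at most $C(a^2/\Gamma)(\ell/a^3)=C$ per ion, because the lattice sum of $r^{-3}$ converges. Applying these upper and lower bounds to one plate and to two plates proves Eq. (13).

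Equations (3) and (13) determine the phase diagram at strong coupling. Define
$$h_-=\frac{\ln\Gamma-2\ln\ln\Gamma}{G_0},\qquad h_+=\frac{\ln\Gamma+3\ln\ln\Gamma}{G_0},\tag{14}$$
and let $\Gamma\to\infty$. For $a\le h\le h_-$ we have $w\gg n\ln\Gamma$. The exact binding free energy $-f_2$ then follows the exponential law, and lies between $0.49w$ and $w$ up to a vanishing relative error. For $h\ge h_+$ we have $(h+\Lambda)^2w\le C/\ln\Gamma$, so Eq. (3) makes $-f_2/w$ diverge. The SW regime thus ends at $h\simeq G_0^{-1}\ln\Gamma$. Equating the two terms of the harmonic theory [4] suggests this logarithm, and we have now established it for the exact free energy. Moreover, Eq. (3) alone excludes, for point counterions, a range of temperatures in which the attraction decays exponentially at all distances.

The question of additivity requires two-sided control of the LW attraction. We obtain it for membranes whose charged lipids are mobile as well. Let each plate carry charges $\pm Ze$ at a common fugacity $z$, with no background. Each charge is spread over a spherical shell of diameter $D\le h$, and we again omit the $\mathbf k=0$ mode. The potential between different plates is unchanged, while the in-plane potential becomes bounded and is modified only for $r<D$. From now on, $U$ denotes the full kernel on the $N$ plates and $U(0)$ its value at coincident points. Its Fourier matrix is $\hat U=V-\omega(k)$, with a scalar $|\omega|\le2\pi\ell D$. This matrix is nonnegative because it represents an electrostatic energy.

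Our third result is that, for every $T>0$ and $z>0$, the pressure $\Pi_j=-\partial f_N/\partial h_j$ across the $j$th gap is
$$\Pi_j=-\frac{\zeta(3)}{8\pi h_j^3}\,\big[1+O(1/h)\big],\qquad h\to\infty.\tag{15}$$
The constant in the error term depends only on $\ell$, $z$, $D$ and $N$.

Let $\rho=\sum_\alpha q_\alpha\delta_{x_\alpha}$ with $q_\alpha=\pm1$, where $x$ specifies both a plate and a position on it. Let $v=U\rho$. Averages now refer to the coupled stack, and $S(\mathbf k)$ is its $N\times N$ charge structure factor. It is real and symmetric by inversion symmetry.

The upper bounds on $S$ are standard [14]. The sine-Gordon transformation gives a Gaussian field $\theta$ of covariance $U$, with the positive weight $\exp(2\tilde z\int\cos\theta)$, where $\tilde z=ze^{U(0)/2}$. For an external charge $\sigma$ and a test function $\phi$,
$$\langle e^{-(\sigma,v)}\rangle=e^{(\sigma,U\sigma)/2}\langle\cos(\sigma,\theta)\rangle_\theta\le e^{(\sigma,U\sigma)/2},$$
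$$\langle(\phi,\rho)^2\rangle=2\tilde z\langle(\phi^2,\cos\theta)\rangle_\theta-4\tilde z^2\langle(\phi,\sin\theta)^2\rangle_\theta .$$
Taking $\sigma$ small in the first relation, then taking it to be a unit charge, and finally using the second relation, we find
$$\hat US\hat U\le\hat U,\qquad\langle e^{\pm v(x)}\rangle\le e^{U(0)/2},\qquad S\le2\tilde z.\tag{16}$$

For the lower bound we weight each ion by its inverse Boltzmann factor, a device from spatial statistics [15]. Let $v_\alpha$ be the potential at ion $\alpha$ due to all the others, and put
$$X=\frac1{2z}\sum_\alpha q_\alpha\,\phi(x_\alpha)\,e^{q_\alpha v_\alpha}.$$
In the grand-canonical ensemble, a sum over ions equals an integral over an inserted ion with weight $ze^{-qv(x)}$. A sum over distinct pairs equals a double integral with weight $z^2e^{-qv(x)-q'v(x')-qq'U(x,x')}$. The exponentials in $X$ cancel the factors containing $v$, and for a pair they leave $e^{+qq'U}$. Summing over the signs gives the exact identities
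$$\langle X\,(\chi,\rho)\rangle=(\phi,\chi),$$
$$\langle X^2\rangle=\frac1{2z}\int\phi^2\langle\cosh v\rangle+\iint\phi(x)\,\sinh U(x,x')\,\phi(x').\tag{17}$$
Hence $\langle X^2\rangle\le(\phi,(U+c)\phi)$, with
$$c=\frac{e^{U(0)/2}}{2z}+\max_i\sum_j\int_A|\sinh U_{ij}-U_{ij}|.$$
In a cell centered at the origin, $|U_{ij}|\le C\ell/(r+D)+O(A^{-1/2})$. The integrand is cubic in $U_{ij}$, and $r^{-3}$ is integrable at infinity in a plane. So $c$ stays bounded as $A$ and $h$ grow, at any temperature. Expanding $\langle[(\chi,\rho)-X]^2\rangle\ge0$ with $\phi=(U+c)^{-1}\chi$ yields
$$S\ge(\hat U+c)^{-1}.\tag{18}$$

Equations (16) and (18) prove the perfect-screening condition [16] in this model, with no assumption on clustering. To use them, note that $E^{-1}$ is tridiagonal. The absolute values in its $i$th row sum to $1+\sum(e^{kh_j}-1)^{-1}$, the sum being over the gaps adjacent to plate $i$. This is at most $\coth(kh/2)$, and therefore $V\ge2\pi\ell/(k+2/h)$. Put
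$$\eta=\Big(D+\frac c{2\pi\ell}\Big)\Big(k+\frac2h\Big).$$
Then $\hat U\ge(1-\eta)V$ and $\hat U+c\le(1+\eta)V$. It follows that
$$\|V^{1/2}SV^{1/2}-1\|\le2\eta\qquad\text{whenever }\eta\le\tfrac12.\tag{19}$$

Now fix a gap $j$ and let $y=e^{-kh_j}$. Define two vectors by $L_i=E_{ij}$ for $i\le j$ and $R_i=E_{j+1,i}$ for $i>j$, with all other components zero. Differentiating the energy with respect to $h_j$ gives
$$\Pi_j=\frac{2\pi\ell}A\sum_{\mathbf k\ne0}y\,L^TS\,R .$$
Columns $j$ and $j+1$ of $E$ are $L+yR$ and $yL+R$. Consequently
$$L^TE^{-1}L=R^TE^{-1}R=\frac1{1-y^2},\qquad L^TE^{-1}R=-\frac y{1-y^2}.$$
Replacing $S$ by $V^{-1}$ in $\Pi_j$ thus gives
$$-\int\frac{d^2k}{(2\pi)^2}\frac{k}{e^{2kh_j}-1}=-\frac{\zeta(3)}{8\pi h_j^3}.$$
By Eq. (19), this replacement changes the integrand by at most $\eta k/\sinh kh_j$ where $\eta\le1/2$. The integral of this error is $O(h^{-1}h_j^{-3})$. For large $h$, the modes with $\eta>1/2$ have $k$ bounded away from zero. Since $S\le2\tilde z$, their contribution is exponentially small in $h_j$. This proves Eq. (15).

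The leading pressure across a gap is therefore independent of all the other plates. A sum of two-plate forces would overestimate it by a factor $9/8$ for three equally spaced plates, and by $\sum_m m\cdot m^{-3}=\pi^2/6$ in the middle of a long stack. In this model, cooling can increase the distance at which Eq. (15) sets in, but it does not change these factors.

In conclusion, we have bounded the attraction between like-charged membranes without assuming a phase for the counterions. A density wave costs a Coulomb energy that grows as $1/k$, while its local cost remains bounded at any coupling. This forces an attraction with at least the universal LW amplitude, and it limits the SW regime to separations below about $G_0^{-1}\ln\Gamma$. For a uniform background we have not proved the asymptotic reverse of Eq. (3), nor evaluated its numerical constant. The exact pressure and the failure of additivity are established for the charge-symmetric model. Only Eq. (13) and the resulting location of the crossover depend on the preprint [12].

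---

[1] P. Attard, R. Kjellander, and D. J. Mitchell, Chem. Phys. Lett. **139**, 219 (1987); P. A. Pincus and S. A. Safran, Europhys. Lett. **42**, 103 (1998).

[2] I. Rouzina and V. A. Bloomfield, J. Phys. Chem. **100**, 9977 (1996).

[3] B.-Y. Ha, arXiv:cond-mat/0002308.

[4] A. W. C. Lau, P. Pincus, D. Levine, and H. A. Fertig, Phys. Rev. E **63**, 051604 (2001).

[5] L. Šamaj and E. Trizac, Phys. Rev. Lett. **106**, 078301 (2011); L. Šamaj, M. Trulsson, and E. Trizac, Soft Matter **14**, 4040 (2018).

[6] P. J. Forrester, B. Jancovici, and G. Téllez, J. Stat. Phys. **84**, 359 (1996).

[7] P. R. Buenzli and Ph. A. Martin, J. Stat. Phys. **119**, 273 (2005).

[8] D. C. Brydges and P. Federbush, Commun. Math. Phys. **73**, 197 (1980).

[9] N. D. Mermin, Phys. Rev. **176**, 250 (1968); T. Leblé and S. Serfaty, Geom. Funct. Anal. **28**, 443 (2018); L. Peilen and S. Serfaty, arXiv:2511.18623; M. Rosenzweig, arXiv:2603.02169.

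[10] T. W. Anderson, Proc. Amer. Math. Soc. **6**, 170 (1955).

[11] T. Royen, Far East J. Theor. Stat. **48**, 139 (2014).

[12] OpenAI, *Universal optimality of the triangular lattice*, preprint, 23 September 2026, github.com/openai/math.

[13] M. Petrache and S. Serfaty, Proc. Amer. Math. Soc. **148**, 3047 (2020).

[14] J. Fröhlich and Y. M. Park, Commun. Math. Phys. **59**, 235 (1978).

[15] D. Stoyan and P. Grabarnik, Math. Nachr. **151**, 95 (1991); A. Baddeley, J. Møller, and A. G. Pakes, Ann. Inst. Statist. Math. **60**, 627 (2008).

[16] Ph. A. Martin, Rev. Mod. Phys. **60**, 1075 (1988).
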